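\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newterm}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cpu}{\mathsf{pCPU}}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\sq}{\rightsquigarrow}

\title{Bernstein polynomials and the\\ quantum de Finetti theorem}
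\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fritz and Lorenzin proved that pre-C*-algebras with completely positive unital maps are de Finetti representable, for the minimal as well as the maximal tensor norm. In other words, exchangeable maps factor uniquely through the polynomial functions on the state space, even in the presence of a side system. We give a short and elementary proof. After squares of linear relations are added, a polynomial that is strictly positive on the state space becomes a positive combination of Bernstein polynomials. Applying an exchangeable map to this identity yields the factorization. The proof uses no extreme points, no measures and no earlier de Finetti theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

De Finetti theorems explain why infinitely many interchangeable systems behave as if they had been prepared independently in one unknown state. For quantum systems described by a C*-algebra, the result goes back to St{\o}rmer~\cite{stormer} and to Hulanicki and Phelps~\cite{hp}. Staton and Summers~\cite{ss} turned it into a universal property of the state space, which Fritz and Lorenzin~\cite{fl} strengthened to what they call \emph{de Finetti representability}.

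The substance of their main theorem is as follows. Let $A$, $B$ and $C$ be pre-C*-algebras, and let $SA$ be the algebra generated by the functions $\ev(a)\colon\psi\mapsto\psi(a)$ on the state space of $A$. If a completely positive unital map $\phi\colon(A\odot A\odot\cdots)\odot B\sq C$ is invariant under permuting the copies of $A$, then
\begin{equation}\label{eq:intro}
  \phi(a_1\odot\dots\odot a_k\odot b)=\mu\bigl(\ev(a_1)\cdots\ev(a_k)\odot b\bigr)
\end{equation}
for a unique completely positive unital map $\mu\colon SA\odot B\sq C$. The algebraic tensor product $\odot$ may carry either the minimal or the maximal norm. This paper gives a simpler proof of the theorem in the same generality (Theorem~\ref{thm:main}).

\paragraph*{Known proofs.}
The proofs of infinite quantum de Finetti theorems closest to this statement follow three routes.
The first shows that extremal exchangeable states are product states and appeals to Krein--Milman or Choquet theory, as Hewitt and Savage~\cite{hs} did classically; see~\cite{stormer,hp,cgs}.
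The second builds a commutative C*-algebra out of symmetrized observables and determines its spectrum. It is due to Raggio and Werner~\cite{rw}, and was adapted to the maximal norm in~\cite{lgg}.
The third, in finite dimensions, applies the classical de Finetti theorem to measurement outcomes and then shows that the resulting measure is carried by genuine states~\cite{cfs,bl,amp}.
Side systems appear already in~\cite{flv}.

Each route thus rests on a representation theorem and yields a statement about states, which must still be lifted to maps. Fritz and Lorenzin take the first route. They classify the extremal exchangeable states, use Bauer's maximum principle to make a quotient of the infinite tensor power into a pre-C*-algebra, and obtain $\mu$ from a norm estimate by a second use of that principle. A separate categorical theorem identifies the quotient with $SA$.

\paragraph*{A proof by positive polynomials.}
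Equation~\eqref{eq:intro} leaves no choice for $\mu$, so the task is to see that $\mu$ is well defined and positive. We take one commuting variable $t_a$ for each $a\in A$ with $0\le a\le1$. Given $\varepsilon>0$ and a polynomial $p$ with self-adjoint coefficients in $B$ which is positive at all states, we find an identity
\begin{equation}\label{eq:certificate}
  p+2\varepsilon+r_1^2+\dots+r_l^2=\sum f_1\cdots f_k\,b .
\end{equation}
Here the $r_i$ are linear relations valid in $A$, each $f_i$ is of the form $t_a$ or $1-t_a$, and each $b$ is positive. An exchangeable map can be applied to a polynomial by reading products as tensor products. It then sends each $r_i^2$ to zero and each term on the right to a positive element, so it is positive on $p$.

Proving~\eqref{eq:certificate} takes one finite subcover and the binomial theorem. These two steps replace the representation theorem, the classification of extremal states, the auxiliary algebra and the lifting from states to maps. They are the same for both tensor norms and in every dimension. The universal property of $SA$ as a state space, and the theorem for states, come out as consequences.

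\paragraph*{Origin of the ingredients.}
Both steps have a history. Lemma~\ref{lem:bernstein} is the positivity theorem of Bernstein~\cite{bernstein} and Hausdorff~\cite{hausdorff}, in several variables and with operator coefficients. The use of Bernstein polynomials for the de Finetti theorem on coin tosses is textbook material~\cite[Chapter~VII]{feller}. Adding squares of relations to reduce to a standard domain is the device of Powers and Reznick~\cite{pr} and Schweighofer~\cite{schweighofer}; see~\cite{ld} for matrix coefficients. For scalar coefficients, \eqref{eq:certificate} is a form of Krivine's archimedean Positivstellensatz~\cite{krivine}.

On the de Finetti side, Aubrun, M\"uller-Hermes and Pl\'avala~\cite{amp} deduce a related finite-dimensional certificate \emph{from} a de Finetti theorem, and Pl\'avala~\cite{plavala} applies Bernstein polynomials to a de Finetti representation that is already given. Our contribution is to prove the certificate directly, on the cube indexed by all effects of $A$, and to read off the operator-valued universal property from it. None of the results just cited is assumed below.

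\subsubsection*{Overview}
Section~\ref{sec:setting} spells out the definitions of~\cite{fl} in terms of algebras and checks the routine facts about infinite tensor products. The argument proper is in Section~\ref{sec:polynomials}, which establishes~\eqref{eq:certificate}, and Section~\ref{sec:factorization}, which constructs $\mu$. Section~\ref{sec:theorem} concludes with the categorical and the analytic version of the theorem.

\subsubsection*{Prerequisites}
The main theorem needs Tychonoff's theorem for products of intervals and the basic facts on C*-algebras listed in Section~\ref{sec:prec}. No familiarity with Markov categories is required.

\section{Exchangeable maps and state spaces}\label{sec:setting}

This section fixes the setting, which is that of~\cite[Sections~3 and~4]{fl}. Nothing in it is new.

\subsection{Pre-C*-algebras}\label{sec:prec}

A \newterm{pre-C*-algebra} is a unital complex $*$-algebra $A$ with a C*-norm. An element is \newterm{positive} if it is positive in the completion $\widehat A$. We identify scalars with multiples of the unit and abbreviate ``completely positive unital'' to \newterm{CPU}. We fix either the minimal or the maximal C*-tensor product $\otimes$, and give $A\odot B$ the norm inherited from $\widehat A\otimes\widehat B$. The following standard facts are used freely.
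\begin{enumerate}[label=(F\arabic*)]
\item\label{f:order} The positive elements form a closed convex cone, and $\pm x\ge0$ forces $x=0$. Every self-adjoint $x$ satisfies $-\norm x\le x\le\norm x$. A product of commuting positive elements is positive. Positivity is the same in a unital $*$-subalgebra with the induced norm as in the ambient algebra.
\item States and bounded unital $*$-homomorphisms are CPU, and every nonzero pre-C*-algebra has a state.
\item\label{f:tensor} Both tensor norms are associative and symmetric cross norms, and they agree when one factor is a matrix algebra $M_n$. A tensor product of CPU maps is CPU~\cite[Sections~3.3--3.5]{bo}.\footnote{These facts are usually stated for complete algebras. By~\ref{f:order}, a positive unital map is bounded and so extends to the completions. The extension is positive because $y_i\to y$ implies $y_i^*y_i\to y^*y$. The same applies at each matrix level.}
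\end{enumerate}

\begin{notation}
The categories $\cpu_{\min}$ and $\cpu_{\max}$, called \emph{pictures} in~\cite{fl}, have pre-C*-algebras as objects, and a morphism from $A$ to $B$ is a CPU map from $B$ to $A$. In the same reversed direction, the \emph{generalized morphisms} are the unital linear maps, and the \emph{deterministic} ones are the unital $*$-homomorphisms. We always work with the maps themselves, and follow~\cite{fl} in marking them with the arrow $\sq$.
\end{notation}

\subsection{Kolmogorov products}

For a family $(A_j)_{j\in J}$ of pre-C*-algebras and a finite set $F\subseteq J$, put $A_F\coloneqq\bigodot_{j\in F}A_j$. If no $A_j$ is zero, then tensoring with units embeds $A_F$ isometrically into $A_G$ for $F\subseteq G$, and we let $A_J$ be the union of the $A_F$. Otherwise we put $A_J\coloneqq0$. The next lemma says that $A_J$ is a \newterm{Kolmogorov product}, and its proof is essentially that of~\cite{fl}.

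\begin{lemma}\label{lem:kolmogorov}
For all $B$ and $C$, restriction is a natural bijection from unital linear maps $A_J\odot B\sq C$ to compatible families of unital linear maps $A_F\odot B\sq C$. A map is a $*$-homomorphism, or is CPU, exactly when all its restrictions are.
\end{lemma}

\begin{proof}
If some $A_j$ is zero, then both sets are singletons for $C=0$ and empty for $C\ne0$. Otherwise $A_J\odot B$ is the directed union of the $*$-algebras $A_F\odot B$, which settles everything except complete positivity.

Choose a state on each $A_j$. Applying these states to the factors outside $F$ gives a left inverse $A_J\sq A_F$ of the inclusion. It is CPU because it is so on each $A_G$. By~\ref{f:tensor}, the inclusion $A_F\odot B\sq A_J\odot B$ is then CPU with a CPU left inverse. Hence the positive matrices over $A_J\odot B$ are exactly the positive matrices over the various $A_F\odot B$, and the claim follows.
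\end{proof}

\subsection{De Finetti representability}

\begin{notation}\label{nota:exch}
For a linear map $\phi\colon A_\N\odot B\sq C$, where all factors of $A_\N$ equal $A$, we write
\[
  \phi(a_1,\dots,a_k;b)\coloneqq\phi\bigl((a_1\odot\dots\odot a_k\odot1\odot1\odot\cdots)\odot b\bigr),\qquad k\ge0 .
\]
We call $\phi$ \newterm{exchangeable} if it is invariant under finite permutations of the copies of $A$. The above expression is then symmetric in the $a_i$, and an argument $a_i=1$ may be deleted from it. For a unital linear map $\ell\colon A\sq Q$, we define $\ell^{(\N)}\colon A_\N\sq Q$ by $a_1\odot\dots\odot a_k\mapsto\ell(a_1)\cdots\ell(a_k)$.
\end{notation}

\begin{definition}\label{def:df}
A CPU map $\ell\colon A\sq Q$ makes $Q$ a \newterm{de Finetti object} for $A$ if, for all $B$ and $C$:
\begin{enumerate}
\item\label{it:comm} The values of $\ell$ commute with each other.
\item\label{it:univ} The map $\ell^{(\N)}\odot\id_B$ is exchangeable and CPU, and every exchangeable CPU map $A_\N\odot B\sq C$ equals $\mu\circ(\ell^{(\N)}\odot\id_B)$ for a unique CPU map $\mu\colon Q\odot B\sq C$.
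\item\label{it:epi} A unital linear map $Q\odot B\sq C$ is determined by its composite with $\ell^{(\N)}\odot\id_B$.
\end{enumerate}
It makes $Q$ a \newterm{state space object} if $Q$ is commutative and every CPU map from $A$ to a commutative pre-C*-algebra equals $\mu\circ\ell$ for a unique CPU $*$-homomorphism $\mu$.
\newterm{De Finetti representability} means that countable Kolmogorov products exist and that every $A$ has a de Finetti object.
\end{definition}

The candidate for both roles is the same. Let $\Sigma A$ be the set of states of $A$, let $\ev(a)$ be the function $\psi\mapsto\psi(a)$ on $\Sigma A$, and let $SA$ be the algebra generated by these functions. With the supremum norm it is a commutative pre-C*-algebra, and positivity of matrices over $SA$ is pointwise. Since $\ev^{(\N)}(x)(\psi)=\psi^{(\N)}(x)$ and products of states are CPU, the maps $\ev^{(\N)}\colon A_\N\sq SA$ and $\ev\colon A\sq SA$ are CPU. By construction, $\ev^{(\N)}$ is also surjective and exchangeable.

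For $h\in SA\odot B$, we write $h(\psi)\in B$ for the result of evaluating the first factor at $\psi$. By~\ref{f:tensor}, $h\ge0$ implies $h(\psi)\ge0$.

\section{Positive polynomials and the quantum de Finetti theorem}

We now fix pre-C*-algebras $A$ and $B$. We first prove the identity~\eqref{eq:certificate}, in which tensor products play no part, and then apply an exchangeable map to it.

\subsection{Polynomials on the state space}\label{sec:polynomials}

Let $\Eff\coloneqq\{a\in A\mid0\le a\le1\}$ be the set of \newterm{effects}. By~\ref{f:order}, every positive element is a nonnegative multiple of an effect, and the effects span the self-adjoint part of $A$ over $\mathbb R$.

\begin{notation}
Let $\Pol$ be the real vector space of polynomials in commuting variables $(t_a)_{a\in\Eff}$ with self-adjoint coefficients in $B$. Each $p\in\Pol$ involves finitely many variables, and defines a norm-continuous function on the compact cube $[0,1]^\Eff$. A state $\psi$ gives the point $(\psi(a))_{a\in\Eff}$ of the cube, and $p(\psi)$ denotes the value there.

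For a real polynomial $f=c+\sum_a c_at_a$ of degree at most one, we put $\val f\coloneqq c+\sum_a c_aa\in A$. We call $f$ a \newterm{relation} if $\val f=0$.
\end{notation}

\begin{lemma}[From the state space to the cube]\label{lem:cube}
Let $p\in\Pol$ satisfy $p(\psi)\ge0$ for all states $\psi$, and let $\varepsilon>0$. Then there are relations $r_1,\dots,r_l$ such that $p+r_1^2+\dots+r_l^2\ge-\varepsilon$ on the whole cube.
\end{lemma}

\begin{proof}
We claim that for each point $s$ of the cube there is a relation $r_s$ with $p(s)+r_s(s)^2\ge0$. If some relation does not vanish at $s$, we rescale it so that $r_s(s)^2\ge\norm{p(s)}$. If all relations vanish at $s$, then $\val f\mapsto f(s)$ is a well-defined real-linear functional on the self-adjoint part of $A$. It is unital and sends each effect $a$ to $s_a\ge0$, so its complex-linear extension is a state giving the point $s$. In this case $r_s=0$ works.

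By continuity, $p+r_s^2\ge-\varepsilon$ on a neighbourhood of $s$. Finitely many of these neighbourhoods cover the cube. As squares are nonnegative, the corresponding relations have the required property.
\end{proof}

\begin{lemma}[Bernstein expansion]\label{lem:bernstein}
Let $q\in\Pol$ satisfy $q\ge\varepsilon$ on the cube for some $\varepsilon>0$. Then $q$ is a finite sum of terms $f_1\cdots f_k\,b$, where $b\in B$ is positive and each $f_i$ is $t_a$ or $1-t_a$ for some effect $a$.
\end{lemma}

\begin{proof}
For one variable $u$ and integers $0\le d\le n$, the binomial theorem gives
\[
  u^d=u^d\bigl(u+(1-u)\bigr)^{n-d}
  =\sum_{j=0}^n\frac{j(j-1)\cdots(j-d+1)}{n(n-1)\cdots(n-d+1)}\,\binom nj u^j(1-u)^{n-j}.
\]
For fixed $d$, the fraction is $(j/n)^d+O(1/n)$ uniformly in $j$, since $\bigl|\frac{j-i}{n-i}-\frac jn\bigr|\le\frac i{n-i}$ for $0\le i<d$. Let $u_1,\dots,u_m$ be the variables occurring in $q$, and take $n\ge\deg q$. Expanding all $m$ factors of each monomial $u_1^{d_1}\cdots u_m^{d_m}$ of $q$ in this way, we obtain
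\[
  q=\sum_{j\in\{0,\dots,n\}^m}b_j\prod_{i=1}^m\binom n{j_i}u_i^{j_i}(1-u_i)^{n-j_i}
\]
with self-adjoint $b_j\in B$ such that $\max_j\norm{b_j-q(j/n)}=O(1/n)$. For large $n$, this implies $b_j\ge q(j/n)-\varepsilon\ge0$ for all $j$.
\end{proof}

\subsection{Factorization of exchangeable maps}\label{sec:factorization}

We say that $\phi\colon A_\N\odot B\sq C$ is \newterm{positive on products} if $\phi(a_1,\dots,a_k;b)\ge0$ whenever $a_1,\dots,a_k$ and $b$ are positive. By~\ref{f:order}, every positive map has this property, for either tensor norm.

\begin{proposition}\label{prop:factor}
Let $\phi\colon A_\N\odot B\sq C$ be unital, exchangeable and positive on products. Then there is a unique linear map $\mu\colon SA\odot B\sq C$ with
\begin{equation}\label{eq:factor}
  \phi=\mu\circ(\ev^{(\N)}\odot\id_B).
\end{equation}
It is unital, and $\mu(h)\ge0$ for every self-adjoint $h$ such that $h(\psi)\ge0$ for all states $\psi$. In particular, $\mu$ is positive.
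\end{proposition}

\begin{proof}
By exchangeability, we can define real-linear maps $L\colon\Pol\to C$ and $R\colon\Pol\to SA\odot B$ by
\[
  L(t_{a_1}\cdots t_{a_k}b)\coloneqq\phi(a_1,\dots,a_k;b),\qquad
  R(t_{a_1}\cdots t_{a_k}b)\coloneqq\ev(a_1)\cdots\ev(a_k)\odot b .
\]
For real polynomials $f_1,\dots,f_k$ of degree at most one, we have
\begin{equation}\label{eq:subst}
  L(f_1\cdots f_k\,b)=\phi\bigl(\val{f_1},\dots,\val{f_k};b\bigr).
\end{equation}
Indeed, both sides are linear in each $f_i$, and by Notation~\ref{nota:exch} they agree when each $f_i$ is a variable or $1$. The main point is that every $p\in\Pol$ satisfies
\begin{equation}\label{eq:key}
  p(\psi)\ge0\ \text{ for all states }\psi\qquad\Longrightarrow\qquad L(p)\ge0 .
\end{equation}
To prove this, fix $\varepsilon>0$ and take $r_1,\dots,r_l$ from Lemma~\ref{lem:cube}. Then Lemma~\ref{lem:bernstein} gives
\[
  p+2\varepsilon+r_1^2+\dots+r_l^2=\sum f_1\cdots f_k\,b ,
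\]
where in each term $b$ and all $\val{f_i}$ are positive. By~\eqref{eq:subst}, $L$ vanishes on each $r_i^2$ and is positive on each term on the right. Hence $L(p)+2\varepsilon\ge0$, and letting $\varepsilon\to0$ proves~\eqref{eq:key}.

The image of $R$ is a real subspace of self-adjoint elements which spans $SA\odot B$ over $\mathbb C$, so it is the whole self-adjoint part. Moreover $R(p)(\psi)=p(\psi)$. If $R(p)=0$, then~\eqref{eq:key} applies to both $p$ and $-p$ and gives $L(p)=0$. Thus $\mu(R(p))\coloneqq L(p)$ is well defined, and we extend it complex-linearly. This $\mu$ is unital, and its stated positivity is~\eqref{eq:key}. Equation~\eqref{eq:factor} holds on tensor products of effects with a self-adjoint element of $B$, and hence everywhere. Uniqueness follows because $\ev^{(\N)}\odot\id_B$ is surjective.
\end{proof}

\begin{remark}
The proof never multiplies two elements of $A$, since the factors of a monomial are placed in different copies of $A$. This is why noncommutativity and the choice of tensor norm cause no difficulty. For functionals, it was known that positivity on products suffices for a de Finetti theorem~\cite{hp,bl,amp}.
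\end{remark}

\subsection{The quantum de Finetti theorem}\label{sec:theorem}

\begin{theorem}[Quantum de Finetti, categorical version~\cite{fl}]\label{thm:main}
Both $\cpu_{\min}$ and $\cpu_{\max}$ are de Finetti representable. For every pre-C*-algebra $A$, the map $\ev\colon A\sq SA$ makes $SA$ a de Finetti object and a state space object. In particular, every exchangeable CPU map $\phi\colon A_\N\odot B\sq C$ factors as in~\eqref{eq:factor} for a unique CPU map $\mu\colon SA\odot B\sq C$.
\end{theorem}

\begin{proof}
Kolmogorov products exist by Lemma~\ref{lem:kolmogorov}. In Definition~\ref{def:df}, Property~\ref{it:comm} holds because $SA$ is commutative, and Property~\ref{it:epi} because $\ev^{(\N)}\odot\id_B$ is surjective. This map is also exchangeable, and it is CPU by~\ref{f:tensor}.

For the rest of Property~\ref{it:univ}, let $\phi$ be exchangeable and CPU, and let $\mu$ be the unique linear map from Proposition~\ref{prop:factor}. The proposition also applies to $\phi\odot\id_{M_n}$, with $B\odot M_n$ and $C\odot M_n$ in place of $B$ and $C$. By uniqueness, the positive map that it produces is $\mu\odot\id_{M_n}$. Therefore $\mu$ is CPU, and $SA$ is a de Finetti object.

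Finally, let $\alpha\colon A\sq C$ be CPU with $C$ commutative. Each $\alpha^{(\N)}\odot\id_{M_n}$ is exchangeable, and it is positive on products by~\ref{f:order}. The previous paragraph therefore gives a CPU map $\mu\colon SA\sq C$ with
\[
  \mu\bigl(\ev(a_1)\cdots\ev(a_k)\bigr)=\alpha(a_1)\cdots\alpha(a_k).
\]
This formula shows that $\mu$ is a $*$-homomorphism with $\mu\circ\ev=\alpha$, and every such $*$-homomorphism satisfies the formula. So $SA$ is a state space object.
\end{proof}

The proof treats each $n$ separately. It therefore also recovers the observation of~\cite{fl} that an exchangeable $n$-positive unital map has an $n$-positive factor $\mu$.

\begin{remark}
We have not used the fact that $\cpu_{\min}$ and $\cpu_{\max}$ satisfy the axioms of a picture, and this too follows from Proposition~\ref{prop:factor}. The one axiom not covered by Section~\ref{sec:prec} concerns CPU maps $\alpha\colon A\sq C$ and $\beta\colon B\sq C$ such that every $\alpha(a)$ commutes with all values of $\alpha$ and $\beta$. It asks that $a\odot b\mapsto\alpha(a)\beta(b)$ be CPU. Put $\phi(a_1,\dots,a_k;b)\coloneqq\alpha(a_1)\cdots\alpha(a_k)\beta(b)$. Each $\phi\odot\id_{M_n}$ is exchangeable and positive on products, so the factor $\mu$ is CPU. The map in question is $\mu\circ(\ev\odot\id_B)$.
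\end{remark}

The theorem for states, which is the starting point in~\cite{fl}, can now be deduced. Pure states and measures enter only here. State spaces carry their compact weak-$*$ topology.

\begin{corollary}[Quantum de Finetti, analytic version]
The exchangeable states on $A_\N\odot B$ form a weak-$*$ compact convex set. Its extreme points are exactly the states $\psi^{(\N)}\odot\omega$ with $\psi\in\Sigma A$ arbitrary and $\omega\in\Sigma B$ pure. Every exchangeable state is of the form
\[
  \phi=\int\psi^{(\N)}\odot\omega\;\nu(\mathrm d\psi,\mathrm d\omega)
\]
for a Radon probability measure $\nu$ on $\Sigma A\times\Sigma B$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, composition with the surjection $\ev^{(\N)}\odot\id_B$ is an affine homeomorphism from the states of $SA\odot B$ onto the exchangeable states. By the Stone--Weierstrass theorem, the completion of $SA\odot B$ is $C(\Sigma A)\otimes\widehat B$. Its pure states are exactly the products of a point evaluation with a pure state of $\widehat B$~\cite[Section~IV.4]{takesaki}. This gives the first two claims.

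Now let $\mu$ be the factor of $\phi$. A self-adjoint $h\in SA\odot B$ defines a real continuous function $\tilde h(\psi,\omega)\coloneqq\omega(h(\psi))$ on $\Sigma A\times\Sigma B$. If $\tilde h\ge0$, then every $h(\psi)$ is positive because states detect positivity, so $\mu(h)\ge0$ by Proposition~\ref{prop:factor}. Thus $\tilde h\mapsto\mu(h)$ is a well-defined positive unital functional on a space of continuous functions containing the constants. By the Hahn--Banach and Riesz theorems, it is integration against a Radon probability measure $\nu$. Together with~\eqref{eq:factor}, this is the stated formula.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{amp} G.~Aubrun, A.~M\"uller-Hermes and M.~Pl\'avala. Monogamy of entanglement between cones. arXiv:2206.11805.

\bibitem{bl} J.~Barrett and M.~Leifer. The de Finetti theorem for test spaces. \emph{New J. Phys.}, 11:033024, 2009.

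\bibitem{bernstein} S.~Bernstein. Sur la repr\'esentation des polyn\^omes positifs. \emph{Comm. Soc. Math. Kharkow (2)}, 14:227--228, 1915.

\bibitem{bo} N.~P. Brown and N.~Ozawa. \emph{C*-Algebras and Finite-Dimensional Approximations}. American Mathematical Society, 2008.

\bibitem{cfs} C.~M. Caves, C.~A. Fuchs and R.~Schack. Unknown quantum states: the quantum de Finetti representation. \emph{J. Math. Phys.}, 43:4537--4559, 2002.

\bibitem{cgs} B.~Collins, T.~Giordano and R.~Sato. Variations on quantum de Finetti theorems and operator valued Martin boundaries: a Choquet--Deny approach. arXiv:2402.09713.

\bibitem{flv} M.~Fannes, J.~T. Lewis and A.~Verbeure. Symmetric states of composite systems. \emph{Lett. Math. Phys.}, 15:255--260, 1988.

\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~II. Wiley, second edition, 1971.

\bibitem{fl} T.~Fritz and A.~Lorenzin. Involutive Markov categories and the quantum de Finetti theorem. arXiv:2312.09666.

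\bibitem{hausdorff} F.~Hausdorff. Summationsmethoden und Momentfolgen.~I. \emph{Math. Z.}, 9:74--109, 1921.

\bibitem{hs} E.~Hewitt and L.~J. Savage. Symmetric measures on Cartesian products. \emph{Trans. Amer. Math. Soc.}, 80:470--501, 1955.

\bibitem{hp} A.~Hulanicki and R.~R. Phelps. Some applications of tensor products of partially-ordered linear spaces. \emph{J. Funct. Anal.}, 2:177--201, 1968.

\bibitem{krivine} J.-L. Krivine. Anneaux pr\'eordonn\'es. \emph{J. Analyse Math.}, 12:307--326, 1964.

\bibitem{ld} C.-T. L\^e and T.-H.-B. Du. Handelman's Positivstellensatz for polynomial matrices positive definite on polyhedra. arXiv:1603.07611.

\bibitem{lgg} L.~T. Ligthart, M.~Gachechiladze and D.~Gross. A convergent inflation hierarchy for quantum causal structures. arXiv:2110.14659.

\bibitem{plavala} M.~Pl\'avala. Tomography shows that the de Finetti hierarchy is complete for global inequality constraints. arXiv:2612.05103.

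\bibitem{pr} V.~Powers and B.~Reznick. A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra. \emph{J. Pure Appl. Algebra}, 164:221--229, 2001.

\bibitem{rw} G.~A. Raggio and R.~F. Werner. Quantum statistical mechanics of general mean field systems. \emph{Helv. Phys. Acta}, 62:980--1003, 1989.

\bibitem{schweighofer} M.~Schweighofer. An algorithmic approach to Schm\"udgen's Positivstellensatz. \emph{J. Pure Appl. Algebra}, 166:307--319, 2002.

\bibitem{ss} S.~Staton and N.~Summers. Quantum de Finetti theorems as categorical limits, and limits of state spaces of C*-algebras. arXiv:2207.05832.

\bibitem{stormer} E.~St{\o}rmer. Symmetric states of infinite tensor products of C*-algebras. \emph{J. Funct. Anal.}, 3:48--68, 1969.

\bibitem{takesaki} M.~Takesaki. \emph{Theory of Operator Algebras~I}. Springer, 1979.

\end{thebibliography}
}

\end{document}
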